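\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\EE}{E}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Id}{Id}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\ul}{\underline}
\newcommand{\ol}{\overline}

\title{Polynomial Same-Set Hitting for Many Steps:\\
Between Reverse Hypercontractivity and Sunflowers}
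\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\cP$ be a distribution over $\Omega^\ell$ with equal marginals, positive mass on every constant tuple and correlation $\rho(\cP)<1$. H\k{a}z\l{}a, Holenstein and Mossel showed that $\ell$ vectors whose columns are i.i.d.\ from $\cP$ all land in a given set of measure $\mu$ with probability bounded below independently of the dimension. Their bound is triply exponentially small.

We prove the bound $\mu^C$, which is optimal up to the value of $C$, for any number of steps under a combinatorial condition on the support. The result covers random sunflowers with any number of petals, all Boolean distributions as above with at most four steps, and all such distributions whose support is invariant under permutations of a large alphabet.

Our main tool applies to every distribution with $\rho<1$. It says that if the weights are changed or the support is enlarged, with the marginals kept fixed, then the probability of hitting $\ell$ arbitrary sets decreases at most polynomially. We do not decide whether our conditions on the support can be dropped. We show that this question is equivalent to an exponential bound in an extremal problem.
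\end{abstract}

\section{Introduction}

\subsection{Setup and polynomial same-set hitting}

Fix a finite alphabet $\Omega$ and a probability distribution $\cP$ over $\Omega^\ell$, where $\ell\ge2$. Form an $\ell\times n$ array whose columns are independent samples from $\cP$. Its rows $\ul X^{(1)},\ldots,\ul X^{(\ell)}\in\Omega^n$ are called \emph{steps}. The following notions come from \cite{HHM18}.

\begin{definition}
A distribution $\cP$ with equal marginals is \emph{$(\mu,\delta)$-same-set hitting} if
\[
\EE\Big[\prod_{j=1}^\ell f(\ul X^{(j)})\Big]\ge\delta
\]
for all $n$ and all $f:\Omega^n\to[0,1]$ with $\EE[f(\ul X^{(1)})]\ge\mu$. It is \emph{polynomially same-set hitting} if one can take $\delta=\mu^C$ for all $\mu\in(0,1]$, with $C$ depending only on $\cP$.
\end{definition}

Let $\alpha(\cP):=\min_{a\in\Omega}\cP(a,\ldots,a)$, and let $\rho(\cP)$ be the largest maximal correlation between one entry of a column and the remaining entries. We call $\cP$ \emph{admissible} if it has equal marginals, $\alpha(\cP)>0$ and $\rho(\cP)<1$. The main theorem of H\k{a}z\l{}a, Holenstein and Mossel \cite[Theorem 3.2]{HHM18} states that an admissible distribution is $(\mu,\delta)$-same-set hitting with
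\[
\delta=1/\exp\big(\exp\big(\exp\big((1/\mu)^D\big)\big)\big),\qquad \mu\le0.99 .
\]
They obtain a polynomial bound for symmetric two-step distributions and ask about other two-step distributions. This paper is about polynomial bounds for an arbitrary number of steps.

\subsection{Set hitting}

When $\cP$ has full support, much more is known. The reverse hypercontractive inequalities of Mossel, Oleszkiewicz and Sen \cite{MOS13} give a polynomial lower bound even when each step is tested against a different set.

One can read this as a comparison between two distributions: the hitting probability under $\cP$ is at least a power of the hitting probability for independent steps. If a tuple is missing from the support, then independent steps are the wrong benchmark, because $\ell$ dictator sets may never be hit together. We will show that the comparison survives when the benchmark is any distribution with $\rho<1$ that has the same marginals and lives inside the support of $\cP$.

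\subsection{Basic example}\label{sec:basic}

Take $\Omega=\{0,1\}$ and $\ell\ge3$. Give mass $1/(2\ell)$ to the zero tuple and to each of the $\ell$ tuples with a single one. Give the remaining mass $(\ell-1)/(2\ell)$ to the all-ones tuple. This distribution is admissible. Each step is a uniformly random subset of $[n]$, and together the steps form a sunflower: every element lies in none, one or all of them.

We will prove that every family $A\subseteq\{0,1\}^n$ of density $\mu$ satisfies
\begin{equation}\label{eq:sunflower}
\Pr\big[\ul X^{(1)},\ldots,\ul X^{(\ell)}\in A\big]\ge\mu^{C(\ell)} .
\end{equation}
Two given steps coincide with probability $(1-1/\ell)^n$. Hence \eqref{eq:sunflower} implies that a family with no sunflower of $\ell$ distinct sets has exponentially small density. That statement is the Erd\H{o}s--Szemer\'edi conjecture \cite{ES78}, recently proved by Buci\'c, He and Lee \cite{BHL26}. Inequality \eqref{eq:sunflower} is a counting version of it with no dependence on $n$.

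\subsection{Our results}

\subsubsection{Polynomial same-set hitting for many steps}

\begin{theorem}[cf.\ Theorem \ref{thm:main} and Proposition \ref{prop:examples}]\label{thm:intro}
An admissible distribution with support $R\subseteq\Omega^\ell$ is polynomially same-set hitting in each of the following cases.
\begin{enumerate}[(a)]
\item There is a connected graph on $\Omega$ whose edges can be oriented so that, for each edge $(a,b)$, all $\ell$ rearrangements of $(b,a,\ldots,a)$ lie in $R$.
\item $|\Omega|=2$ and $\ell\le4$.
\item $R$ is invariant under a transitive group of permutations of $\Omega$, and any two tuples of $R$ are joined by a path in $R$ that changes one entry at a time.
\item Whenever $(z^{(1)},\ldots,z^{(\ell)})\in R$ and $j\in[\ell]$, also $(z^{(1)},\ldots,z^{(j)},z^{(j)},\ldots,z^{(j)})\in R$.
\item $|\Omega|\ge4\ell^2$ and $R$ is invariant under all permutations of $\Omega$.
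\end{enumerate}
\end{theorem}

Cases (a)--(d) are instances of a single condition, which we call \emph{repairability}. Case (a) includes the basic example. For fixed $\ell$ and $|\Omega|\to\infty$ it also includes almost all sets $R$ that contain the constant tuples, since a random graph with constant edge probability is connected with probability tending to one. Case (d) includes all admissible distributions generated by Markov chains.

\subsubsection{Set hitting relative to another distribution}

\begin{theorem}[cf.\ Theorem \ref{thm:comparison}]\label{thm:intro-comparison}
Suppose that $\cP$ and $\cQ$ have the same marginals, $\supp\cQ\subseteq\supp\cP$ and $\rho(\cQ)<1$. There is a constant $C$ such that any $\ell$ sets, in any dimension, that are hit with probability $\delta$ under $\cQ$ are hit with probability at least $\delta^C$ under $\cP$.
\end{theorem}

Taking $\cQ$ to be a product distribution recovers the polynomial set hitting of \cite{MOS13} over finite alphabets.

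\subsubsection{Counting versus existence}

Theorem \ref{thm:intro-comparison} has two consequences for \emph{all} admissible distributions. Up to polynomial changes, the best same-set hitting bound depends only on the support (Corollary \ref{cor:support}). Moreover, this bound is polynomial if and only if every set of density $e^{-\epsilon n}$ contains one configuration in which each allowed column is frequent (Theorem \ref{thm:equivalence}).

The statement one would most like to have is that every admissible distribution is polynomially same-set hitting. We neither prove nor disprove it. Section \ref{sec:open} gives a concrete open case.

\subsection{Other related work}

Recent work on same-set hitting has weakened the assumption $\rho<1$ for three steps. Bhangale, Khot, Liu and Minzer \cite{BKLM26} treat distributions with no embedding into the integers. Costa \cite{Cos26} treats all three-step distributions with equal marginals and $\alpha>0$. These proofs use regularity or removal lemmas and do not give polynomial bounds. Costa also varies the distribution along a segment with fixed marginals. Adapting a construction of Braverman and Minzer, he bounds the hitting probability from above at complex points near the segment. Our comparison theorem bounds it from below along a real segment.

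Before \cite{BHL26}, the Erd\H{o}s--Szemer\'edi conjecture was known for three petals \cite{ASU13,EG17,NS17}. See \cite{SF26} for further recent bounds. We claim no novelty for the existence of sunflowers in dense families. We need existence statements for other supports, with control over the frequencies of the columns, so we prove them directly. Our argument for this belongs to the polynomial method \cite{CLP17,EG17}. It combines a rank condition of the kind used for Sperner capacity \cite{Blo93,CFGLS93} with the degree bound of Alon and F\"uredi \cite{AF93}.

Deducing counting from existence by sampling goes back to Varnavides \cite{Var59}. Fox and Lov\'asz \cite{FL17} used sampling to turn an exponential extremal bound into a polynomial removal lemma.

\subsection{Proof ideas: polynomials and entropy}

For arithmetic progressions in a vector space, a random affine map sends every nontrivial progression to a nearly uniform one. In our setting, the image of a configuration under a random map remembers how often each column occurred. Sampling therefore yields a polynomial bound for \emph{some} distribution $\cQ$, which depends on the set being tested. Theorem \ref{thm:intro-comparison} carries this bound from $\cQ$ to the prescribed $\cP$.

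To prove that theorem we show that, along the segment from $\cQ$ to $\cP$, the hitting probability $\Lambda$ satisfies $\Lambda'\ge-K\Lambda\ln(1/\Lambda)$. The main estimate applies the chain rule for relative entropy twice, reading the coordinates in opposite orders. This resembles the forward--backward martingale decomposition of Lyons and Zheng \cite{LZ88}. No invariance principle is used.

\subsection{Outline of the paper}

Section \ref{sec:notation} fixes notation, Section \ref{sec:results} states the results in full and Section \ref{sec:sketch} sketches the proof for sunflowers. The comparison theorem is proved in Section \ref{sec:comparison}. Section \ref{sec:sampling} passes from existence to counting, and Section \ref{sec:algebra} supplies the existence statements. Section \ref{sec:examples} verifies cases (a)--(d).

\section{Notation and Preliminaries}\label{sec:notation}

\subsection{Notation}

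We write $m:=|\Omega|$ and assume that $m\ge2$ and that all marginals have full support. Coordinates are indexed by $i$ and steps by $j$ or $k$. As in \cite{HHM18}, rows are underlined and columns are overlined, so $\ol z=(z^{(1)},\ldots,z^{(\ell)})$. An \emph{atom} is an element of the support. For columns drawn from $\cP$ put
\[
\Lambda_\cP(f^{(1)},\ldots,f^{(\ell)}):=\EE\Big[\prod_{j=1}^\ell f^{(j)}(\ul X^{(j)})\Big],
\qquad \Lambda_\cP(f):=\Lambda_\cP(f,\ldots,f).
\]
For a measure $\nu$ on $\Omega$, the measure $\diag(\nu)$ on $\Omega^\ell$ gives mass $\nu(a)$ to $(a,\ldots,a)$.

To prove polynomial same-set hitting it suffices to show $\Lambda_\cP(f)\ge(\mu/4)^{O(1)}$ for $f$ of mean $\mu$. Indeed, this is $\mu^{O(1)}$ if $\mu\le1-1/(2\ell)$, and otherwise $\Lambda_\cP(f)\ge1-\ell(1-\mu)\ge\mu^{2\ell}$.

\subsection{Correlation}

For $W\subseteq\Omega^\ell$ and $j\in[\ell]$, define a graph $G_j(W)$ on $\Omega$ as follows. Distinct symbols $a,b$ are adjacent if two tuples of $W$ agree outside step $j$ and have $a$ and $b$ in step $j$. We call $W$ \emph{linked} if all the graphs $G_j(W)$ are connected.

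The equality $\rho(\cP)=1$ means that a nonconstant function of some entry is almost surely a function of the other entries. For entry $j$, such a function exists exactly when $G_j(\supp\cP)$ is disconnected. Therefore
\[
\rho(\cP)<1\quad\Longleftrightarrow\quad\supp\cP\text{ is linked}.
\]

\subsection{Repairable supports}

\begin{definition}\label{def:repair}
Let $R\subseteq\Omega^\ell$ contain all constant tuples. Let $\to_1,\ldots,\to_\ell$ be the smallest reflexive and transitive relations on $\Omega$ such that, for all $\ol z\in R$, $a\in\Omega$ and $j\in[\ell]$,
\begin{equation}\label{eq:rule}
z^{(k)}\to_k a\ \text{ for all }k\ne j\qquad\Longrightarrow\qquad a\to_j z^{(j)} .
\end{equation}
Step $j$ is \emph{free} if $a\to_j b$ for all $a,b\in\Omega$. The set $R$ is \emph{repairable} if every step is free.
\end{definition}

Informally, replacing a constant column $(a,\ldots,a)$ by $\ol z$ changes the symbol counts of the steps. If the changes in all steps other than $j$ can be undone in other columns, then the net effect is to trade an $a$ for a $z^{(j)}$ in step $j$ alone. Repairability can be checked by iterating \eqref{eq:rule} until the relations stabilize.

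\subsection{Relative entropy}

We write $D(\cdot\|\cdot)$ for relative entropy with natural logarithms. We use its convexity, the chain rule, and Pinsker's inequality $|q(E)-p(E)|\le\sqrt{D(q\|p)/2}$.

\section{Our Results}\label{sec:results}

\subsection{The polynomial bound}

\begin{theorem}\label{thm:main}
Let $\cP$ be admissible, with support $R$. Assume that either
\begin{enumerate}[(A)]
\item $R$ is repairable, or
\item $|\Omega|\ge4\ell^2$ and $R$ is invariant under all permutations of $\Omega$.
\end{enumerate}
Then there is $C=C(\cP)$ such that for every $n$ and every $f:\Omega^n\to[0,1]$ with $\EE[f(\ul X^{(1)})]=\mu$,
\[
\EE\Big[\prod_{j=1}^\ell f(\ul X^{(j)})\Big]\ge\mu^C .
\]
\end{theorem}

Applying this to $f=\prod_jf^{(j)}$ shows that $\ell$ different sets are hit with probability at least a power of the measure of their intersection.

\begin{proposition}\label{prop:examples}
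In each of the cases (a)--(d) of Theorem \ref{thm:intro}, the support is repairable.
\end{proposition}

\subsection{Hitting of different sets}

The next theorem needs neither equal marginals across the steps nor $\alpha>0$.

\begin{theorem}\label{thm:comparison}
For all $\ell,m$ and $\beta>0$ there is $C=C(\ell,m,\beta)$ with the following property. Let $\cP,\cQ$ be distributions over $\Omega^\ell$ such that:
\begin{itemize}
\item for each $j$, the $j$-th marginals of $\cP$ and $\cQ$ agree;
\item $\cP(\ol z)\ge\beta$ for every $\ol z\in\supp\cQ$;
\item the set $W:=\{\ol z:\cQ(\ol z)\ge\beta\}$ is linked.
\end{itemize}
Then, for every $n$ and all $f^{(1)},\ldots,f^{(\ell)}:\Omega^n\to[0,1]$,
\[
\Lambda_\cP(f^{(1)},\ldots,f^{(\ell)})\ge\Lambda_\cQ(f^{(1)},\ldots,f^{(\ell)})^C .
\]
\end{theorem}

\subsection{General admissible distributions}

\begin{corollary}\label{cor:support}
Let $\cP$ and $\cP'$ be admissible, possibly with different marginals, and let $\supp\cP'\subseteq\supp\cP$. There is a constant $C$ such that, if $\cP'$ is $(\mu/2,\delta)$-same-set hitting, then $\cP$ is $(\mu,(\mu\delta/2)^C)$-same-set hitting.
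\end{corollary}

\begin{theorem}\label{thm:equivalence}
For an admissible distribution $\cP$ with support $R$, the following are equivalent.
\begin{enumerate}[(i)]
\item $\cP$ is polynomially same-set hitting.
\item There is $\epsilon>0$ such that, for all large $N$, every $A\subseteq\Omega^N$ with $|A|\ge e^{-\epsilon N}m^N$ contains rows $\ul y^{(1)},\ldots,\ul y^{(\ell)}$ whose columns all lie in $R$, with each element of $R$ occurring at least $\epsilon N$ times.
\end{enumerate}
\end{theorem}

\subsection{Assumptions of the theorems}

The constant function $f=\mu$ has $\Lambda_\cP(f)=\mu^\ell$. So the bound in Theorem \ref{thm:main} is optimal up to the value of $C$, which we do not try to optimize.

In Theorem \ref{thm:comparison} the inclusion of supports is necessary. If $\ol z$ is an atom of $\cQ$ but not of $\cP$, then the indicators of $x_1=z^{(j)}$ give $\Lambda_\cP=0<\Lambda_\cQ$. Agreement of the marginals is also necessary. If the $j$-th marginals differ, then a test of the symbol frequencies in step $j$ gives $\Lambda_\cQ\to1$ and $\Lambda_\cP\to0$ as $n\to\infty$.

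\section{Proof Sketch}\label{sec:sketch}

We describe the proof of \eqref{eq:sunflower}.

\subsection{Step 1 --- one configuration in a small dimension}

Use the auxiliary alphabet $\Sigma=\{\star,1,\ldots,\ell\}$, where $\star$ stands for the bit $1$ and all other symbols stand for $0$. Let $\sigma_j$ swap $\star$ and $j$. Given $\ul x\in\Sigma^N$ and $S\subseteq[N]$, obtain $\ul y^{(j)}$ by applying $\sigma_j$ on the coordinates in $S$. These $\ell$ words always encode a sunflower.

If $A\subseteq\Sigma^N$ has density at least $e^{-\epsilon N}$, then for some $\ul x\in A$ a dimension count gives polynomials $g_1,\ldots,g_\ell$ in the indicator vector of $S$. Each $g_j$ is nonzero at $S=\emptyset$, vanishes unless $\ul y^{(j)}\in A$, and has degree about $N/(\ell+1)$. Their product has degree $N-\Theta(N)$, so it is also nonzero at some large $S$.

\subsection{Step 2 --- sampling}

Take $N=O(\log(4/\mu))$ and map $\Sigma^N$ randomly into $\{0,1\}^n$, letting each coordinate either copy a random position or be constant. Step 1 applies to the preimage of the given family. There are only $e^{O(N)}$ configurations in $\Sigma^N$, so one of them lands in the family with probability $(\mu/4)^{O(1)}$. Its image has i.i.d.\ columns from some sunflower distribution $\cQ$, all of whose weights are bounded below.

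\subsection{Step 3 --- changing the weights}

Move from $\cQ$ to $\cP$ along a segment. Since the marginals stay fixed, the contribution of coordinate $i$ to the derivative is quadratic in the sensitivity of the functions to that coordinate. For a parity function these sensitivities add up to order $n$. However, $\rho<1$ gives every step some private randomness, and we may first average over it in the coordinates preceding $i$. After this averaging the squared sensitivities add up to $O(\log(1/\Lambda))$.

\subsection{Other supports: open question}\label{sec:open}

Let $\Omega=\mathbb Z_7$ and let $\cP$ be uniform on the constant triples together with the triples
\[
(a+e_1,\ a+2+e_2,\ a+4+e_3),\qquad a\in\mathbb Z_7,\quad e_1,e_2,e_3\in\{0,1\}.
\]
This distribution is admissible. Its support is not repairable, because an atom with two equal entries is constant. Steps 2 and 3 apply to it, but we have no substitute for Step 1. We do not know whether it is polynomially same-set hitting.

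\section{Proof of the Comparison Theorem}\label{sec:comparison}

Fix $\cP,\cQ$ and the functions as in Theorem \ref{thm:comparison}, and assume $\Lambda_\cQ>0$. For $s\in[0,1]$ put
\[
\cP_s:=(1-s)\cQ+s\cP,\qquad \Delta:=\cP-\cQ,\qquad
\Lambda(s):=\Lambda_{\cP_s}(f^{(1)},\ldots,f^{(\ell)}).
\]
The assumptions give $\cP_s\ge\beta$ on $W$ and $\cP_s\ge\beta\cQ$ everywhere. Hence $\Lambda(s)>0$ and
\begin{equation}\label{eq:delta}
\Delta\ge-\cP_s/\beta .
\end{equation}
Let $L(s):=\ln(1/\Lambda(s))$. We fix $s$ and bound $L'(s)$ in terms of $L=L(s)$.

\subsection{Decomposition into product measures}

For each $j$ and each edge $e$ of $G_j(W)$, choose two tuples of $W$ that witness $e$, and let $c_{j,e}$ be the uniform distribution on them. This is a product measure on $\Omega^\ell$. There are at most $\ell m^2$ such measures. With $\gamma:=\beta/(\ell m^2)$, the difference $\cP_s-\gamma\sum_{j,e}c_{j,e}$ is therefore a nonnegative combination of point masses.

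It follows that $\cP_s$ is the mean of a random product measure $C=C^{(1)}\otimes\cdots\otimes C^{(\ell)}$ that takes finitely many values and equals each $c_{j,e}$ with probability $\gamma$.

Let $\bbP$ be the law under which $C_1,\ldots,C_n$ are independent copies of $C$ and, given these, the columns $\ol X_i$ are drawn independently from $C_i$. Let $\bbQ$ have density $\prod_jf^{(j)}(\ul X^{(j)})/\Lambda(s)$ with respect to $\bbP$. This density is at most $e^L$, so
\begin{equation}\label{eq:entropy}
D(\bbQ\|\bbP)\le L .
\end{equation}
Define random functions $u_i^{(j)}:\Omega\to[0,1]$ by
\[
u_i^{(j)}(a):=\sum_{x_1,\ldots,x_{i-1}}\ \prod_{h<i}C_h^{(j)}(x_h)\cdot
f^{(j)}\big(x_1,\ldots,x_{i-1},a,X^{(j)}_{i+1},\ldots,X^{(j)}_n\big).
\]
For a nonnegative function $u$ put $\osc(u):=1-\min u/\max u$, with $\osc(0):=0$.

\subsection{Bounding the derivative by oscillations}

\begin{lemma}\label{lem:derivative}
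With $K_1:=\max(4/\beta,4^\ell)$,
\[
L'(s)\le K_1\sum_{j=1}^\ell\sum_{i=1}^n\EE_\bbQ\big[\osc(u_i^{(j)})^2\big].
\]
\end{lemma}

\begin{proof}
For nonnegative functions $u^{(1)},\ldots,u^{(\ell)}$ on $\Omega$, write $U(\ol z):=\prod_ju^{(j)}(z^{(j)})$ and $\omega:=\max_j\osc(u^{(j)})$. We first show that
\begin{equation}\label{eq:pointwise}
\langle\Delta,U\rangle\ge-K_1\,\omega^2\,\langle\cP_s,U\rangle ,
\end{equation}
where the brackets denote integration against a signed measure.

If $\omega\ge1/2$, this follows from \eqref{eq:delta}. Otherwise we may assume that no $u^{(j)}$ vanishes identically, and rescale so that $u^{(j)}=1-e^{(j)}$ with $0\le e^{(j)}\le\omega$. Expand $U$. Terms with at most one factor $e^{(j)}$ integrate to zero against $\Delta$, because all marginals of $\Delta$ vanish. Every other term contributes at most $\omega^2$ in absolute value. So $|\langle\Delta,U\rangle|\le2^\ell\omega^2$, while $\langle\cP_s,U\rangle\ge2^{-\ell}$. This proves \eqref{eq:pointwise}.

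Let $U_i$ be formed from $u_i^{(1)},\ldots,u_i^{(\ell)}$. Differentiating $\cP_s^{\otimes n}$ replaces one factor by $\Delta$. Given $C_1,\ldots,C_{i-1}$, the sum over the first $i-1$ columns factorizes over the steps. Hence
\[
\Lambda'(s)=\sum_{i=1}^n\EE_\bbP\langle\Delta,U_i\rangle .
\]
For the same reason, the law of $(C_{<i},\ol X_{>i})$ under $\bbQ$ has density $\langle\cP_s,U_i\rangle/\Lambda(s)$ with respect to its law under $\bbP$. Now apply \eqref{eq:pointwise} to each $U_i$ and divide by $\Lambda(s)$.
\end{proof}

\subsection{Bounding oscillations by entropy}

\begin{lemma}\label{lem:osc}
Let $\eta:=(\gamma/16)^m/m$ and $K_2:=16m^2/\eta^2$. For every $j$,
\[
\sum_{i=1}^n\EE_\bbQ\big[\osc(u_i^{(j)})^2\big]\le K_2L .
\]
\end{lemma}

\begin{proof}
Write $X_i:=X_i^{(j)}$, $u_i:=u_i^{(j)}$ and $Y_i:=(C_{<i},X_{>i})$. The function $u_i$ is determined by $Y_i$. Under $\bbP$ the pair $(C_i,X_i)$ is independent of $Y_i$, and we call its law $p$. Let $q$ be its conditional law under $\bbQ$ given $Y_i$. We use $c$ for values of $C_i$ and $a,b$ for values of $X_i$. Define two functions of $Y_i$:
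\[
d_i:=\sum_cq(c)\,D\big(q(\cdot|c)\,\|\,p(\cdot|c)\big),\qquad
d_i':=\sum_aq(a)\,D\big(q(\cdot|a)\,\|\,p(\cdot|a)\big).
\]

\emph{Two chain rules.} Given $C_1,\ldots,C_n$, the steps are independent under $\bbQ$ as well as under $\bbP$. So the $\bbQ$-law of $X_i$ given $C_1,\ldots,C_n$ and $X_{>i}$ is proportional to $C_i^{(j)}u_i$. It depends only on $(Y_i,C_i)$, and therefore
\begin{equation}\label{eq:conditional}
q(a|c)\ \propto\ c^{(j)}(a)\,u_i(a)\qquad\text{whenever }q(c)>0 .
\end{equation}
Reveal the variables in the order $(C_1,\ldots,C_n),X_n,\ldots,X_1$. The chain rule and \eqref{eq:entropy} give $\sum_i\EE_\bbQ[d_i]\le L$.

Next reveal them in the order $(X_1,\ldots,X_n),C_1,\ldots,C_n$. The term for $C_i$ compares its $\bbQ$-law given $(X_{<i},X_i,Y_i)$ with $p(\cdot|X_i)$. By convexity, dropping $X_{<i}$ from the conditioning does not increase this term. So $\sum_i\EE_\bbQ[d_i']\le L$.

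It remains to prove, for each value of $Y_i$ of positive $\bbQ$-probability, that
\begin{equation}\label{eq:local}
\osc(u_i)^2\le8m^2\eta^{-2}(d_i+d_i') .
\end{equation}
This is clear if $d_i+d_i'>2\eta^2$, so assume otherwise.

\emph{Every edge has noticeable probability.} Both $d_i$ and $d_i'$ are relative entropies between joint laws. Pinsker's inequality gives, for all $c$ and $a$,
\[
|q(c,a)-q(c)p(a|c)|\le\eta,\qquad |q(c,a)-q(a)p(c|a)|\le\eta .
\]
Let $e=\{a,b\}$ be an edge of $G_j(W)$ and $c=c_{j,e}$. Then $p(c|a)\ge\gamma/2$ and $p(b|c)=1/2$. Consequently, if $q(a)\ge t$ and $\gamma t/16\ge\eta$, then
\[
q(c)\ge\gamma t/2-\eta\ge\gamma t/4,\qquad q(b)\ge q(c)/2-\eta\ge\gamma t/16 .
\]
Some symbol has $q(a)\ge1/m$, and $G_j(W)$ is connected. Following paths of length at most $m-1$, we see that every symbol has probability at least $(\gamma/16)^{m-1}/m$. One more application gives $q(c_{j,e})\ge\eta$ for every edge $e$.

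\emph{Some edge detects the oscillation.} The function $u_i$ is not identically zero, so we rescale it to have maximum $1$. By connectivity, some edge $e=\{a,b\}$ has $|u_i(a)-u_i(b)|\ge\osc(u_i)/m$. By \eqref{eq:conditional},
\[
\Big|q(a|c_{j,e})-\frac12\Big|=\frac{|u_i(a)-u_i(b)|}{2(u_i(a)+u_i(b))}\ge\frac{\osc(u_i)}{4m} .
\]
Pinsker's inequality now gives $d_i\ge\eta\osc(u_i)^2/(8m^2)$, which implies \eqref{eq:local}.
\end{proof}

\subsection{Finishing the proof}

\begin{proof}[Proof of Theorem \ref{thm:comparison}]
By Lemmas \ref{lem:derivative} and \ref{lem:osc}, $L'(s)\le\ell K_1K_2L(s)$ for all $s\in[0,1]$. Hence $L(1)\le e^{\ell K_1K_2}L(0)$. The constants depend only on $\ell$, $m$ and $\beta$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:support}]
Let $\pi$ and $\pi'$ be the marginals of $\cP$ and $\cP'$, and let $\kappa:=\frac12\min_a\pi(a)$. The distribution
\[
\cQ:=\kappa\cP'+\diag(\pi-\kappa\pi')
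\]
has marginals $\pi$ and the same support as $\cP'$. Sample each column from one of the two summands, and condition on the positions and values of the columns taken from the second. If $f$ has mean at least $\mu$, then its conditional mean is at least $\mu/2$ with probability at least $\mu/2$. The remaining columns are i.i.d.\ from $\cP'$, so $\Lambda_\cQ(f)\ge\mu\delta/2$. Now apply Theorem \ref{thm:comparison}.
\end{proof}

\section{From Existence to Counting}\label{sec:sampling}

\subsection{Sampling}

Let $\Sigma$ be an auxiliary alphabet of size $q$, and let $\lambda:\Sigma\to\Omega$ be a map, possibly random. A word in $\Sigma^N$ is \emph{balanced} if each symbol occurs $N/q$ times. When $q$ divides $N$, there are at least $q^N/(N+1)^q$ balanced words. The \emph{column law} of $\ul y^{(1)},\ldots,\ul y^{(\ell)}\in\Sigma^N$ is the law of
\[
\big(\lambda(y_I^{(1)}),\ldots,\lambda(y_I^{(\ell)})\big),
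\]
where $I\in[N]$ is uniform and independent of $\lambda$.

\begin{lemma}\label{lem:sampling}
Let $\cP$ be admissible with support $R$, and fix $\Sigma$, $\lambda$ and $\epsilon\in(0,1)$. Call an $\ell$-tuple of balanced words \emph{good} if its column law is supported in $R$ and gives mass at least $\epsilon$ to each nonconstant tuple of $R$.

Suppose that, for all large $N$ divisible by $q$, every set of at least $e^{-\epsilon N}q^N$ balanced words contains a good tuple. Then $\cP$ is polynomially same-set hitting.
\end{lemma}

\begin{proof}
Let $f:\Omega^n\to[0,1]$ have mean $\mu>0$. Choose $N=O(\ln(4/\mu))$ such that the assumption applies and $e^{-\epsilon N}(N+1)^q\le\mu/4$. Let $\pi$ be the marginal of $\cP$ and $\kappa:=\frac12\min_a\pi(a)$. Let $\nu$ be the law of the image under $\lambda$ of a uniform symbol of $\Sigma$.

Define a random map $\Phi:\Sigma^N\to\Omega^n$, independently for each output coordinate $i$:
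\begin{itemize}
\item With probability $\kappa$, draw a uniform $I\in[N]$ and a fresh copy of $\lambda$, and set $\Phi(\ul y)_i:=\lambda(y_I)$.
\item Otherwise, let $\Phi(\cdot)_i$ be a constant drawn from $(\pi-\kappa\nu)/(1-\kappa)$.
\end{itemize}
For each balanced $\ul y$, the vector $\Phi(\ul y)$ has law $\pi^n$. A good tuple with column law $\tau$ is mapped to an array whose columns are i.i.d.\ from
\[
\cQ_\tau:=\kappa\tau+\diag(\pi-\kappa\nu).
\]
This distribution has marginals $\pi$, is supported in $R$, and gives mass at least $\kappa\epsilon$ to every element of $R$.

Let $A$ be the set of balanced words $\ul y$ with $f(\Phi(\ul y))\ge\mu/2$. Its expected density among the balanced words is at least $\mu/2$. So with probability at least $\mu/4$ this density is at least $\mu/4$, and then $A$ contains a good tuple. There are at most $q^{\ell N}$ good tuples. Hence one of them has a column law $\tau$ with
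\[
\Lambda_{\cQ_\tau}(f)\ge q^{-\ell N}\cdot\frac\mu4\cdot\Big(\frac\mu2\Big)^\ell\ge\Big(\frac\mu4\Big)^{O(1)} .
\]
Apply Theorem \ref{thm:comparison} to $\cP$ and $\cQ_\tau$ with $\beta:=\min\big(\kappa\epsilon,\min_{\ol z\in R}\cP(\ol z)\big)$. Although $\tau$ depends on $f$, the value of $\beta$ does not. Thus $\Lambda_\cP(f)\ge(\mu/4)^{O(1)}$, uniformly in $n$ and $f$.
\end{proof}

\subsection{The equivalence}

\begin{proof}[Proof of Theorem \ref{thm:equivalence}]
Lemma \ref{lem:sampling}, with $\Sigma=\Omega$ and $\lambda$ the identity, shows that (ii) implies (i).

Assume (i). Let $\pi$ be the marginal of $\cP$, let $\upsilon$ be uniform on $\Omega$, and put $\cP^*:=\frac1{2m}\cP+\diag(\upsilon-\frac1{2m}\pi)$. This distribution is admissible, with support $R$ and uniform marginals. By Corollary \ref{cor:support} there is $C$ such that, under $\cP^*$, all steps land in a set $A$ of density at least $e^{-\epsilon N}$ with probability at least $(e^{-\epsilon N}/2)^C$.

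Let $b$ be the smallest mass of an atom of $\cP^*$. By Hoeffding's inequality, some atom occurs fewer than $bN/2$ times with probability at most $m^\ell e^{-b^2N/2}$. If $\epsilon<\min(b/2,b^2/(2C))$ and $N$ is large, this is smaller than the previous probability. Statement (ii) follows.
\end{proof}

\section{Proof of the Polynomial Bound}\label{sec:algebra}

\subsection{A rank condition}

\begin{lemma}\label{lem:rank}
Let $|\Sigma|=q$, and let $M_1,\ldots,M_\ell$ be real $\Sigma\times\Sigma$ matrices with
\[
\sum_{j=1}^\ell\rank(M_j-\Id)\le q-1 .
\]
Let $A\subseteq\Sigma^N$ satisfy $|A|>\ell q^N\exp(-N/(2\ell^2q^2))$. Then there are $\ul x,\ul y^{(1)},\ldots,\ul y^{(\ell)}\in A$ and $S\subseteq[N]$ with $|S|\ge N/(2q)$ such that, for every $j$,
\[
y_i^{(j)}=x_i\ \text{ for }i\notin S,\qquad M_j(x_i,y_i^{(j)})\ne0\ \text{ for }i\in S .
\]
\end{lemma}

\begin{proof}
Let $U_j\subseteq\bbR^\Sigma$ be the row space of $M_j-\Id$, let $r_j:=\dim U_j$, and put
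\[
D_j:=\frac{r_jN}{q}+\frac N{2\ell q}.
\]
Let $\mathcal U_j\subseteq(\bbR^\Sigma)^{\otimes N}$ be spanned by the pure tensors with more than $D_j$ factors in $U_j$. Extend a basis of $U_j$ to a basis of $\bbR^\Sigma$ and count basis tensors. By Hoeffding's inequality,
\[
\dim\mathcal U_j\le q^N\Pr\big[\mathrm{Bin}(N,r_j/q)>D_j\big]\le q^N\exp\big(-N/(2\ell^2q^2)\big)<|A|/\ell .
\]
Let $V_j$ be the space of functions on $\Sigma^N$ that are supported in $A$ and orthogonal to $\mathcal U_j$. Since $\dim V_j\ge|A|-\dim\mathcal U_j$, fewer than $|A|/\ell$ points of $A$ are common zeros of $V_j$. So we can choose $\ul x\in A$ and $v_j\in V_j$ with $v_j(\ul x)\ne0$ for all $j$.

Writing $\delta_a$ for the standard basis vectors of $\bbR^\Sigma$, define
\[
g_j(t_1,\ldots,t_N):=\Big\langle v_j,\ \bigotimes_{i=1}^N\big(\delta_{x_i}+t_i\,(M_j(x_i,\cdot)-\delta_{x_i})\big)\Big\rangle .
\]
The vector multiplying $t_i$ lies in $U_j$, so $\deg g_j\le D_j$. Also $g_j(0)=v_j(\ul x)\ne0$. The product $g:=\prod_jg_j$ therefore satisfies $g(0)\ne0$ and $\deg g\le N-N/(2q)$.

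Let $S$ be an inclusion-maximal set with $g(1_S)\ne0$, and set $t_i=1$ for $i\in S$. On the cube $\{0,1\}^{[N]\setminus S}$, the resulting polynomial is nonzero only at the origin. Its multilinear reduction is thus a nonzero multiple of $\prod_{i\notin S}(1-t_i)$. Hence $N-|S|\le\deg g$, which gives $|S|\ge N/(2q)$.

Finally, $g_j(1_S)\ne0$ implies that some word $\ul y^{(j)}$ in the support of $v_j$ has the required form.
\end{proof}

\subsection{Repairable supports}

For a permutation $\sigma$, let $r(\sigma)$ be the sum over its cycles of the length minus one. If $M$ is the matrix of $\sigma$, then $r(\sigma)=\rank(M-\Id)$.

\begin{lemma}\label{lem:tree}
Let $R$ be repairable. There are a finite set $\Sigma$, a map $\lambda:\Sigma\to\Omega$ and permutations $\sigma_1,\ldots,\sigma_\ell$ of $\Sigma$ such that:
\begin{enumerate}
\item $\big\{(\lambda(\sigma_1s),\ldots,\lambda(\sigma_\ell s)):s\in\Sigma\big\}=R$;
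\item $\sum_jr(\sigma_j)=|\Sigma|-1$;
\item the permutations generate a transitive group.
\end{enumerate}
\end{lemma}

\begin{proof}
A \emph{$j$-move} is a pair $(a,\ol z)\in\Omega\times R$, regarded as an arc from $a$ to $z^{(j)}$. Put $\mathcal M_j^0:=\emptyset$. Let $\mathcal M_j^{h+1}$ consist of the $j$-moves $(a,\ol z)$ such that, for each $k\ne j$, a possibly empty walk in $\mathcal M_k^h$ leads from $z^{(k)}$ to $a$. These sets increase with $h$.

The reachability relations of the unions $\bigcup_h\mathcal M_j^h$ satisfy \eqref{eq:rule}. Since $R$ is repairable, these relations contain all pairs of symbols. So every $j$-move belongs to some $\mathcal M_j^h$, and we call the least such $h$ its \emph{level}.

We build $\Sigma$ out of \emph{tokens}, arranged in cycles with colours in $[\ell]$. Each token is a copy of a pair $(a,\ol z)$, and $\lambda$ maps it to $a$. List $R$ cyclically as $\ol z_1,\ldots,\ol z_r$. Start with the tokens $(z_{t-1}^{(1)},\ol z_t)$, for $t$ modulo $r$, placed in this order on a cycle of colour $1$.

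Whenever a token $s=(a,\ol z)$ has been created on a cycle of colour $j$, do the following for each $k\ne j$. Choose a walk of $k$-moves from $z^{(k)}$ to $a$, all of lower level than the $j$-move $(a,\ol z)$. Create a new token for each move of the walk. Form a cycle of colour $k$ consisting of $s$ followed by the new tokens in order. An empty walk gives a cycle of length one. Levels decrease, so the process terminates.

Every token now lies on exactly one cycle of each colour. Let $\sigma_k$ be the successor map in colour $k$. By construction, a token $s=(a,\ol z)$ has $\lambda(\sigma_ks)=z^{(k)}$ for all $k$. Together with the choice of the first cycle, this proves property 1.

The first cycle contributes $r-1$ to $\sum_jr(\sigma_j)$. Each later cycle contributes the number of tokens created on it. This proves property 2. Property 3 holds because every later cycle passes through an earlier token.
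\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}, case (A)]
Take $\Sigma$, $\lambda$ and $\sigma_j$ from Lemma \ref{lem:tree}, and let $q:=|\Sigma|$ and $\epsilon:=1/(4\ell^2q^2)$. Let $N$ be large and let $A$ be a set of at least $e^{-\epsilon N}q^N$ balanced words. Apply Lemma \ref{lem:rank} to the permutation matrices. We get words $\ul x,\ul y^{(1)},\ldots,\ul y^{(\ell)}\in A$, where $\ul y^{(j)}$ arises from $\ul x$ by applying $\sigma_j$ on a common set $S$ of size at least $N/(2q)$.

Let $n_s$ be the number of $i\in S$ with $x_i=s$. Both $\ul x$ and $\ul y^{(j)}$ are balanced, so $n_{\sigma_js}=n_s$ for all $s$ and $j$. By transitivity, every $n_s$ equals $|S|/q\ge\epsilon N$.

After $\lambda$ is applied, the columns outside $S$ are constant. The columns in $S$ lie in $R$, and each element of $R$ occurs at least $\epsilon N$ times among them. So the tuple is good, and Lemma \ref{lem:sampling} applies.
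\end{proof}

\subsection{Symmetric supports}

The \emph{pattern} of a column is the partition of $[\ell]$ into classes of equal entries. Choose a prime $p$ with $\ell<p\le2\ell$, and let $\Sigma:=\mathbb F_p^2$ and $q:=p^2$.

\begin{lemma}\label{lem:patterns}
Let $\Pi_1,\ldots,\Pi_t$ be partitions of $[\ell]$, each with at least two classes. There is $\epsilon>0$ such that, for large $N$, every $A\subseteq\Sigma^N$ of density at least $e^{-\epsilon N}$ contains $\ell$ words with the following property: every nonconstant column has one of the patterns $\Pi_1,\ldots,\Pi_t$, and each of these patterns occurs at least $\epsilon N$ times.
\end{lemma}

\begin{proof}
First let $t=1$, and let $h\le\ell$ be the number of classes. Fix $h$ different directions in the plane $\Sigma$. Let $J_k(s,s')$ be $1$ if $s$ and $s'$ lie on a common line in the $k$-th direction, and $0$ otherwise. Put $M_k:=\Id-J_k$. Then $\sum_k\rank(M_k-\Id)=hp\le q-1$, so Lemma \ref{lem:rank} applies to these $h$ matrices.

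For $i\in S$, the symbols $y_i^{(1)},\ldots,y_i^{(h)}$ differ from $x_i$ and lie on different lines through $x_i$. They are therefore pairwise distinct. Use the $k$-th word for all steps in the $k$-th class.

Now let $t>1$. Let $\epsilon'$ work for the first $t-1$ patterns and $\epsilon''$ for the last one. Choose $\theta\in(0,1/4]$ with $\theta\ell\ln q\le\epsilon'/4$, and put $\epsilon:=\min(\epsilon'/8,\theta\epsilon''/2)$. Split each word into a prefix of length $N_1:=\lceil\theta N\rceil$ and a suffix of length $N_2:=N-N_1$.

For at least a $\frac12e^{-\epsilon N}$ fraction of the suffixes, the prefixes completing them to a word of $A$ have density at least $\frac12e^{-\epsilon N}\ge e^{-\epsilon''N_1}$. Each such set of prefixes contains an $\ell$-tuple as required for $\Pi_t$. By the pigeonhole principle, one tuple of prefixes serves a set of suffixes of density at least
\[
\tfrac12e^{-\epsilon N}q^{-\ell N_1}\ge e^{-\epsilon'N_2} .
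\]
Apply the induction hypothesis to this set of suffixes and concatenate.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}, case (B)]
By symmetry, $R$ consists of the constant tuples and all tuples with certain patterns $\Pi_1,\ldots,\Pi_t$. Since $q\le4\ell^2\le m$, we may take $\lambda:\Sigma\to\Omega$ to be a uniformly random injection. It sends each column to a uniformly random tuple with the same pattern.

The words given by Lemma \ref{lem:patterns} thus have a column law that is supported in $R$ and gives mass at least $\epsilon/m^\ell$ to each nonconstant tuple of $R$. Apply Lemma \ref{lem:sampling} with $\epsilon/m^\ell$ in place of $\epsilon$.
\end{proof}

\section{Examples of Repairable Supports}\label{sec:examples}

We prove Proposition \ref{prop:examples}, which completes the proof of Theorem \ref{thm:intro}. Note that if all steps but one are free, then \eqref{eq:rule} makes the last step free as well.

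\subsection{Sunflowers along a connected graph}

Let $(a,b)$ be an oriented edge as in case (a). Rule \eqref{eq:rule}, applied to the rearrangements of $(b,a,\ldots,a)$, gives $a\to_jb$ for every $j$. Applying it to the tuple $(a,\ldots,a)$ and the symbol $b$ then gives $b\to_ja$. The graph is connected, so all steps are free.

\subsection{Boolean distributions with at most four steps}

In case (b), suppose that the set $J$ of steps that are not free is nonempty. Then $2\le|J|\le4$. Free steps impose no condition in \eqref{eq:rule}, so we project $\cP$ to $J$. The projection is still admissible. We identify each of its atoms with the set $B\subseteq J$ of steps equal to $1$.

Split $J$ into three parts: $U$, where $0\to_j1$; $D$, where $1\to_j0$; and $E$, where neither holds. Then
\begin{equation}\label{eq:boolean}
\begin{aligned}
B\ne\emptyset&\ \Longrightarrow\ B\cap U\ne\emptyset\ \text{ or }\ |B\cap E|\ge2,\\
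B\ne J&\ \Longrightarrow\ D\setminus B\ne\emptyset\ \text{ or }\ |E\setminus B|\ge2 .
\end{aligned}
\end{equation}
Indeed, if the first line failed, some $j\in B\setminus U$ would have $B\setminus\{j\}\subseteq D$. Then \eqref{eq:rule} with $a=0$ would give $0\to_j1$. The second line is symmetric.

Say that step $k$ \emph{implies} step $j\ne k$ if every atom containing $k$ contains $j$. This cannot happen, since equal marginals would force the two steps to coincide, contrary to $\rho<1$.

Because the support is linked, two atoms differ in exactly one step. One of them has size $1$ or $|J|-1$, so $U\cup D\ne\emptyset$ by \eqref{eq:boolean}. Swapping the two symbols if necessary, assume $|U|\ge|D|$. Then $U\ne\emptyset$, and \eqref{eq:boolean} rules out each possibility.
\begin{itemize}
\item $D=\emptyset$. Taking $B=\emptyset$ shows that $|E|\in\{2,3\}$. If $|E|=2$, every atom other than $J$ avoids $E$, so the two steps in $E$ imply each other. If $|E|=3$, every nonempty atom contains the unique step of $U$, which is then implied by all the others.
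\item $D=\{k\}$. If $|E|\le1$, then $J$ is the only atom containing $k$, so $k$ implies every other step. If $|E|=2$, then $U=\{j\}$. An atom containing $k$ but not $j$ would have to both contain and avoid $E$, so $k$ implies $j$.
\item $|D|=|U|=2$. Every atom has $|B\cap U|\ge|B\cap D|$, and equal marginals force equality. So all atoms have even size, and no two differ in exactly one step.
\end{itemize}
Hence $J$ is empty.

\subsection{Connected supports with transitive symmetry}

In case (c), each relation $\to_j$ is invariant under the group. A finite preorder has a maximal element. Since the group is transitive, every element is maximal, so $\to_j$ is an equivalence relation.

Fix $a\in\Omega$ and consider the tuples $\ol z\in R$ with $z^{(k)}\to_ka$ for all $k$. They include $(a,\ldots,a)$. By \eqref{eq:rule} and the symmetry of the relations, this set of tuples is closed under changing one entry within $R$. So it is all of $R$. In particular it contains every constant tuple, and all steps are free.

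\subsection{Processes that can stop at any step}

In case (d), let $j<\ell$ and assume that steps $1,\ldots,j-1$ are free. For $\ol z\in R$, the tuple $(z^{(1)},\ldots,z^{(j)},z^{(j+1)},\ldots,z^{(j+1)})$ lies in $R$. So \eqref{eq:rule} gives $z^{(j+1)}\to_jz^{(j)}$.

The pairs $(z^{(j+1)},z^{(j)})$ form the support of a distribution with equal marginals. Hence the digraph they define is a union of directed cycles. It is weakly connected, because the endpoints of every edge of $G_j(R)$ have a common in-neighbour. It is therefore strongly connected, and step $j$ is free. By induction, steps $1,\ldots,\ell-1$ are free, and then so is step $\ell$.

\end{document}
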